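\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{Rule}{Rule}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\stc}{stc}
\DeclareMathOperator{\cd}{cd}

\title{On a One-Pass Kernelization for Strong Triadic Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Strong Triadic Closure} asks whether at most~$k$ edges of a graph can be declared weak so that every induced path on three vertices has a weak edge. Grüttemeier and Komusiewicz proved that a $4k$-vertex kernel for this problem can be computed in $\Oh(nm)$ time. We give a short proof of their theorem. Each simplicial vertex greedily reserves one edge leaving its closed neighborhood, and those that find no such edge are deleted. The reservations certify both the safeness of the deletions and the size bound. The algorithm makes a single pass and does not change~$k$. We also show that it can be implemented in linear time and that it applies to \textsc{Cluster Deletion}.
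\end{abstract}

\section{Introduction}

We consider an edge labeling problem from the analysis of social networks. According to a principle of Granovetter~\cite{Gra73}, two close friends of the same person know each other. Sintos and Tsaparas~\cite{ST14} used this principle to estimate which ties of a given network are close friendships. Their model is the following.

\begin{definition}
An \emph{STC-labeling} of a graph declares each edge \emph{strong} or \emph{weak} in such a way that every induced~$P_3$, that is, every induced path on three vertices, contains a weak edge.
\end{definition}

\begin{quote}
\textsc{Strong Triadic Closure (STC)}\\
\textbf{Input}: A graph $G=(V,E)$ and an integer $k\ge 0$.\\
\textbf{Question}: Does some STC-labeling of $G$ have at most $k$ weak edges?
\end{quote}

We write $\stc(G)$ for the least number of weak edges in an STC-labeling of~$G$, and call a labeling \emph{optimal} if it attains this number. In the related \textsc{Cluster Deletion (CD)} problem, one has to turn~$G$ into a disjoint union of cliques by deleting at most~$k$ edges.

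\paragraph{Known Results.}
STC is NP-hard~\cite{ST14}. Grüttemeier and Komusiewicz~\cite[Theorem~1]{GK20} showed that it has a $4k$-vertex kernel computable in $\Oh(nm)$ time. Their proof uses the critical clique graph, weak cuts, exchange arguments for optimal labelings, and counters that are updated while a reduction rule is applied exhaustively.

The simplest earlier proof of a linear-vertex kernel that we know is due to Cao and Ke~\cite{CK21}; see also~\cite{BBCKP22}. It builds on work of Cao and Chen~\cite{CC12} and achieves $2k$ vertices. Their rule removes the closed neighborhood $N[v]$ of a simplicial vertex~$v$ if at most $\deg(v)$ edges leave it. For safeness, they split $N[v]$ into three parts according to an optimal labeling and estimate the weak edges at and between these parts. For the size bound, they show that the closed neighborhoods of vertices without weak edges are equal or disjoint, and distribute the cost of the labeling over these sets and the remaining vertices. A deletion may create new simplicial vertices, and the rule is applied exhaustively; its running time is not analyzed in~\cite{CK21}. Another $2k$-vertex kernel, based on critical cliques, was given by Gao and Gao~\cite{GG23}.

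\paragraph{Our Results.}
We reprove the theorem of Grüttemeier and Komusiewicz, including its running time, with a different rule. The rule greedily assigns edges to simplicial vertices, and the assignment is then read in two directions. If a vertex receives no edge, then the edges of its neighbors give edge-disjoint induced $P_3$s which show that it can be deleted. If a vertex without weak edges receives an edge, then that edge is weak, and this bounds the number of such vertices. We thus need neither a case analysis of optimal labelings nor a decomposition of the graph into cliques. Since the rule is applied only once, the running time is immediate. The complete proof is in Section~\ref{sec:main}.

The argument does not give the constant~$2$ of~\cite{CK21,GG23}. It does strengthen the theorem of~\cite{GK20} in two other ways: the kernel is an induced subgraph with the same optimum as the input, and it can be found in $\Oh(n+m)$ time (Section~\ref{sec:ext}).

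\paragraph{Related Work.}
Several ingredients of the proof have appeared before. The count $2k+2k$ and the idea of giving each vertex its own induced~$P_3$ come from the size analysis in~\cite{GK20}. Gao and Gao~\cite{GG23} use edge-disjoint induced $P_3$s to bound the number of weak edges from below. Working with simplicial vertices, and observing that every vertex without weak edges is one, follows Cao and Ke~\cite{CK21}. Shrinking a critical clique, instead of removing it with its neighborhood, is the approach of Bulteau et al.~\cite{BGKS21} for colored variants of STC. Our contribution is the greedy rule, which lets one assignment serve as the algorithm, the safeness certificate, and the size bound.

\section{Preliminaries}

\paragraph{Graph Theory.}
Graphs are finite, simple, and undirected. The input graph $G=(V,E)$ is given by adjacency lists and has $n$ vertices and $m\ge 1$ edges; edgeless inputs are trivial yes-instances. The set $N_G[v]$ consists of~$v$ and its neighbors, and we drop the subscript for the input graph. A vertex~$v$ is \emph{simplicial} if $N[v]$ is a clique. We write $H-U$ and $H-v$ for the graph obtained from~$H$ by deleting a vertex set~$U$ or a vertex~$v$. An STC-labeling of a graph restricts to an STC-labeling of each of its induced subgraphs.

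\paragraph{Parameterized Algorithmics.}
A \emph{$4k$-vertex kernel} is a polynomial-time algorithm that, given $(G,k)$, either correctly reports a no-instance or returns an instance $(G',k')$ with the same answer such that $k'\le k$ and $G'$ has at most $4k'$ vertices. A reduction rule is \emph{safe} if it preserves the answer.

\section{Kernelization by Reserving Edges}

\subsection{A $4k$-Vertex Kernel in One Pass}\label{sec:main}

The rule needs one notion.

\begin{definition}
An \emph{exit} of a vertex $v$ is an edge with exactly one endpoint in $N[v]$.
\end{definition}

\begin{Rule}\label{rule}
Go through the simplicial vertices of $G$ in any order. Let each of them \emph{reserve} one of its exits that none of its neighbors has reserved so far; if there is no such exit, call the vertex \emph{spare}. At the end, delete all spare vertices and leave $k$ unchanged.
\end{Rule}

Let $G'$ denote the resulting graph.

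\begin{proposition}\label{prop:safe}
We have $\stc(G')=\stc(G)$. In particular, Rule~\ref{rule} is safe.
\end{proposition}

\begin{proof}
Delete the spare vertices one at a time. Let $H$ be the current graph and $v$ the next vertex to be deleted. Let $\{y_1,z_1\},\dots,\{y_d,z_d\}$ be the exits of $v$ that are still present in $H$, where $z_i\notin N[v]$ and possibly $d=0$. It suffices to show that
\begin{equation}\label{eq:chain}
\stc(H-v)\;\le\;\stc(H)\;\le\;\stc(H-N_H[v])+d\;\le\;\stc(H-v).
\end{equation}
The first inequality holds by restriction. For the second, extend an optimal labeling of $H-N_H[v]$ by making the $d$ exits weak and all edges of the clique $N_H[v]$ strong.

For the third, note that each exit $\{y_i,z_i\}$ was reserved by a neighbor $x_i$ of $v$, because $v$ is spare. The vertices $x_1,\dots,x_d$ are distinct, and they belong to $H-v$ since they are not spare. As $x_i$ is simplicial and adjacent to $v$, we have $N[x_i]\subseteq N[v]$. Thus $x_i$ is adjacent to no $z_j$, and so it equals no $y_j$. Since $x_i$ and $y_i$ lie in the clique $N[v]$, the paths
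\[
x_1y_1z_1,\quad\dots,\quad x_dy_dz_d
\]
are edge-disjoint induced $P_3$s of $H-v$. Every STC-labeling of $H-v$ has at least $d$ weak edges on these paths, and at least $\stc(H-N_H[v])$ further ones in $H-N_H[v]$.
\end{proof}

\begin{proposition}\label{prop:time}
Rule~\ref{rule} can be carried out in $\Oh(nm)$ time.
\end{proposition}

\begin{proof}
For each vertex $v$, mark $N[v]$ and the edges reserved by neighbors of $v$. One scan of $E$ then counts the edges inside $N[v]$, which decides whether $v$ is simplicial, and finds an unmarked exit if there is one. This takes $\Oh(m)$ time per vertex.
\end{proof}

\begin{theorem}\label{thm:main}
STC has a $4k$-vertex kernel that runs in $\Oh(nm)$ time.
\end{theorem}

\begin{proof}
We show that $G'$ has at most $4\stc(G)$ vertices. By Propositions~\ref{prop:safe} and~\ref{prop:time}, we may then report a no-instance if $G'$ has more than $4k$ vertices, and return $(G',k)$ otherwise.

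Let $W$ be the set of weak edges of an optimal labeling of $G$. At most $2|W|$ vertices are endpoints of edges in $W$. Let $v$ be any other vertex of $G'$. All edges of $G$ at $v$ are strong, so $v$ is simplicial in $G$. Since $v$ was not deleted, it reserved an exit $\{y,z\}$, say with $z\notin N[v]$. The path $vyz$ is induced, and hence $\{y,z\}\in W$.

No two such vertices give the same ordered pair $(y,z)$: both would have a strong edge to~$y$, so they would be adjacent, and adjacent vertices never reserve the same edge. Hence there are at most $2|W|$ such vertices, and $G'$ has at most $4|W|$ vertices in total.
\end{proof}

\subsection{Linear Running Time and Cluster Deletion}\label{sec:ext}

We add two extensions, neither of which is needed for Theorem~\ref{thm:main}. First, one does not have to test every vertex for being simplicial.

\begin{proposition}\label{prop:linear}
The graph $G'$ can be computed in $\Oh(n+m)$ time.
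\end{proposition}

\begin{proof}
Let $v$ be a simplicial vertex with $d$ exits, let $K:=N[v]$, and let $X:=\{x\in V\mid N[x]=K\}$. Adjacent simplicial vertices have the same closed neighborhood, so the vertices of $X$ compete for their $d$ exits only with each other. Hence the spare vertices of $X$ are its last $\max(0,|X|-d)$ vertices in the chosen order.

Every vertex of $K\setminus X$ is incident with an exit of $v$ and thus has larger degree than $v$. This has two consequences. First, $X$ is a connected component of the spanning subgraph $G_=$ of $G$ formed by the edges whose endpoints have equal degree in $G$. Second, if $X$ contains a spare vertex, then $|K\setminus X|\le d<|X|$, and therefore
\[
\sum_{u\in K}\deg(u)=|K|(|K|-1)+d<|K|^2<2|X||K|.
\]

The algorithm computes the components of $G_=$. For each component $X$, it picks one vertex $v\in X$, sets $K:=N[v]$, and tests in $\Oh(|K|)$ time whether $\sum_{u\in K}\deg(u)<2|X||K|$. If so, it reads the adjacency lists of the vertices of $K$ to decide whether $K$ is a clique and to find the number $d$ of exits of $v$. If $K$ is a clique, it records the last $\max(0,|X|-d)$ vertices of $X$ as spare. By the above, exactly the spare vertices are recorded. The time spent on $X$ is $\Oh(|X||K|)$. Since $|X||K|=\sum_{x\in X}(\deg(x)+1)$, the total is $\Oh(n+m)$.
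\end{proof}

The condition $|X|>d$ in this proof is the one under which the rule of~\cite{GK20} removes all of $K$ and decreases $k$ by $d$. Rule~\ref{rule} removes only the surplus of $X$.

Second, the same graph $G'$ is a kernel for CD, for which linear-vertex kernels are known from~\cite{Guo09,CC12,CK21}. Let $\cd(G)$ be the least number of edge deletions that turn $G$ into a disjoint union of cliques.

\begin{corollary}
For every graph $G$, one can compute in $\Oh(n+m)$ time an induced subgraph $G'$ with $\stc(G')=\stc(G)$ and $\cd(G')=\cd(G)$ that has at most $4\stc(G)\le 4\cd(G)$ vertices.
\end{corollary}

\begin{proof}
A solution of CD contains an edge of every induced $P_3$, which gives $\stc(G)\le\cd(G)$. Moreover, solutions of CD restrict to induced subgraphs, and a solution for $H-N_H[v]$ together with the $d$ exits is a solution for $H$. Hence the proof of~\eqref{eq:chain} also works for $\cd$. The other claims follow from Propositions~\ref{prop:safe} and~\ref{prop:linear} and the proof of Theorem~\ref{thm:main}.
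\end{proof}

\section{Outlook}

Our analysis of Rule~\ref{rule} is tight: the disjoint union of $k$ paths on four vertices has optimum~$k$ and no spare vertex. Furthermore, no rule that only deletes vertices and preserves the optimum can guarantee fewer than $3k$ vertices, since deleting any vertex from the disjoint union of $k$ copies of $P_3$ lowers the optimum. Cao and Ke~\cite{CK21} get below this bound by decreasing the parameter. We leave open whether their rule can be applied exhaustively in linear time.

\end{document}
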